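\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sph}{\mathbf S^{n-1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\bf A short proof of the jump inequality\\ for the Calder\'on commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{135mm}\small
{\bf ABSTRACT\ } Chen, Ding, Hong and Xiao proved the $L^p$ jump inequality for truncated Calder\'on commutators with a rough kernel in $L(\log^+\!L)^2$. We give a short proof based on the classical martingale inequalities and the Fefferman--Stein maximal inequality. It applies to all kernels in $L\log^+\!L$ with vanishing first moments, and it does not assume the boundedness of the commutator. A change of measure replaces the Carleson measure arguments, and one decomposition handles both the long and the short jumps.
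\end{minipage}
\end{center}

\section{Introduction}

Variational inequalities go back to L\'epingle's theorem on martingales \cite{Le}. Its endpoint form is the jump inequality of Pisier and Xu \cite{PX} and Bourgain \cite{Bo}, who brought these estimates into ergodic theory. They were developed for averages and singular integrals in \cite{JKRW,CJRW,JSW}. For homogeneous convolution kernels in $L\log^+\!L$, the jump inequality on $L^p$ is due to Ding, Hong and Liu \cite{DHL}, and the weak type $(1,1)$ bound to Bhojak and Shrivastava \cite{BS}.

Less is known for operators that are not convolutions. Mas and Tolsa \cite{MT} estimated the variation of singular integrals on Lipschitz graphs. Chen and Hong \cite{CH} gave an $L^2$ criterion for regular kernels whose integrals over all annuli vanish in each variable. The kernels of the Calder\'on commutators are in general neither regular nor cancellative in this sense.

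Let $b$ be a Lipschitz function on $\R^n$, $n\ge1$. Let $\Omega$ be homogeneous of degree zero and integrable on $\Sph$, with
\begin{equation}\label{moment}
\int_{\Sph}\Omega(\theta)\,\theta\,d\sigma(\theta)=0.
\end{equation}
The truncated commutators $\mathscr C=\{\mathcal C_\varepsilon\}_{\varepsilon>0}$ are
\[
\mathcal C_\varepsilon f(x)=\int_{|x-y|>\varepsilon}\frac{\Omega(x-y)}{|x-y|^{n+1}}\,(b(x)-b(y))f(y)\,dy .
\]
Calder\'on \cite{Ca} proved their $L^p$ boundedness for $\Omega\in L\log^+\!L$. For the associated maximal operator see \cite{LX} and the references there.

For a family of functions $\mathcal F=\{F_t\}$ indexed by a subset of $\R$, let $N_\lambda(\mathcal F)(x)$ be the supremum of the integers $N$ for which there are indices $s_1<t_1\le s_2<t_2\le\dots\le s_N<t_N$ with $|F_{t_i}(x)-F_{s_i}(x)|>\lambda$ for all $i$. In \cite{CDHX} one also requires $t_i=s_{i+1}$. The resulting count $N'_\lambda$ satisfies $N'_\lambda\le N_\lambda\le 2N'_{\lambda/2}$ (see \cite{JSW}), so the choice is immaterial. We fix $1<p<\infty$ and write
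\[
J(\mathcal F)=\sup_{\lambda>0}\big\|\lambda\sqrt{N_\lambda(\mathcal F)}\big\|_{p},
\qquad
\|\{u_j\}\|_{p,2}=\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_{p}.
\]
As usual, $\|\{a_t\}\|_{V_2}$ is the supremum of $(\sum_i|a_{t_i}-a_{t_{i-1}}|^2)^{1/2}$ over increasing sequences.

\begin{theorem}\label{main}
Let $b$ be Lipschitz, let $\Omega$ satisfy \eqref{moment}, and suppose that
\[
\Lambda(\Omega):=1+\int_{\Sph}|\Omega|\log(e+|\Omega|)\,d\sigma<\infty .
\]
Then for $1<p<\infty$ and $f\in L^p(\R^n)$,
\[
\sup_{\lambda>0}\big\|\lambda\sqrt{N_\lambda(\mathscr Cf)}\big\|_{p}\le C_{p,n}\,\Lambda(\Omega)\,\|\nabla b\|_\infty\|f\|_p .
\]
\end{theorem}

This contains the main theorem of Chen, Ding, Hong and Xiao \cite[Theorem 1.1]{CDHX}, which assumes in addition that $\Omega\in L(\log^+\!L)^2$ and $\int\Omega\,d\sigma=0$. It also covers the first Calder\'on commutator on the line ($n=1$, $\Omega=1$). The $q$-variational inequalities for $q>2$ follow by \cite[Lemma 2.1]{JSW}.

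The only earlier proof known to us is the one in \cite{CDHX}. It begins with a jump inequality for paraproducts, obtained from two Carleson measures, stopping times, two Calder\'on--Zygmund decompositions and bilinear interpolation. It then estimates three long-jump terms and the short variation separately. That part uses Calder\'on's theorem, a $T1$ theorem for square functions, Sobolev bounds for rough hypersingular integrals and a multiplier lemma for commutators. Our proof uses none of these. Besides Plancherel's theorem and Marcinkiewicz interpolation, it needs only the classical inequalities \eqref{mart}--\eqref{FS} below.

There are two auxiliary results. The first concerns a product of martingales. Let $\E_j$ denote averaging over the dyadic cubes of side $2^j$.

\begin{theorem}\label{product}
Let $a\in L^\infty$, $g\in L^p$ and $\Pi_j=\E_ja\;\E_jg$. Then
\[
J(\{\Pi_j\})+\|\{\Pi_j-\Pi_{j+1}\}\|_{p,2}\le C_p\|a\|_\infty\|g\|_p .
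\]
\end{theorem}

This product is the main term in \cite[Section 3]{CDHX}; related paraproduct estimates are in \cite{DMT,KZ}. We observe that it is controlled by the corresponding \emph{quotient}, which is a martingale for an equivalent measure. Such quotients are familiar from the work of Coifman, Jones and Semmes \cite{CJS} on the Cauchy integral.

The second result concerns Littlewood--Paley sums. For a function $\phi$ on $\R^n$ put $\phi_k=2^{-kn}\phi(2^{-k}\cdot)$. Fix a radial Schwartz function $\psi$ such that $\widehat\psi$ is supported in $\{1/2\le|\xi|\le2\}$ and $\sum_k\widehat\psi(2^k\xi)^3=1$ for $\xi\ne0$. Set
\[
Q_kf=\psi_k*f,\qquad R_k=2^{-k}[b,Q_k].
\]

\begin{theorem}\label{sums}
Let $\|\nabla b\|_\infty\le1$, and let $\{P_k\}$ be either $\{Q_k\}$ or $\{R_k\}$. For every sequence $\{u_k\}$ in $L^p$ with finitely many nonzero terms,
\begin{equation}\label{synth}
\Big\|\sum_kP_ku_k\Big\|_p+J\Big(\Big\{\sum_{k\ge j}P_ku_k\Big\}_j\Big)\le C_{p,n}\|\{u_k\}\|_{p,2}.
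\end{equation}
Moreover, for $f\in L^p$,
\begin{equation}\label{anal}
\|\{P_kf\}\|_{p,2}\le C_{p,n}\|f\|_p .
\end{equation}
\end{theorem}

The square function bound \eqref{anal} is known (for $R_k$ see \cite[Lemma 5.1]{CDHX}); here it comes from \eqref{synth} by duality. To prove Theorem \ref{main} we decompose in space and frequency, as Duoandikoetxea and Rubio de Francia \cite{DR} did, and expand by the Leibniz rule for commutators, as in \cite{CDHX}. Because we place a factor $Q_k$ on both sides of each piece, every resulting sum has the form \eqref{synth}.

Section 2 collects the classical tools and two general lemmas. Theorems \ref{product} and \ref{sums} are proved in Sections 3 and 4. Section 5 contains the one estimate involving the roughness of $\Omega$, and Section 6 completes the proof of Theorem \ref{main}.

From now on $\|\nabla b\|_\infty\le1$, and $\lesssim$ hides constants depending only on $n$ and the Lebesgue exponents. If $T$ is convolution with a measure $\mu$ such that $\int(1+|z|)\,d|\mu|<\infty$, then $[b,T]f(x)$ means $\int(b(x)-b(x-z))f(x-z)\,d\mu(z)$. Such commutators are bounded on $L^p$ and obey the Leibniz rule $[b,TT']=[b,T]T'+T[b,T']$.

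\section{Two key lemmas}

We first state the results that we quote. Let $w$ be a measurable function with $1\le w\le3$. The operators $\E^w_jh=\E_j(wh)/\E_jw$ are the dyadic conditional expectations for the measure $w\,dx$. The martingale jump inequality (\cite{PX,Bo}; see also \cite[Section 3]{MSZ}) and Burkholder's square function inequality \cite{Bu} hold on every $\sigma$-finite measure space, with constants depending only on $p$. Since $w\,dx$ is comparable to $dx$, they give
\begin{equation}\label{mart}
J(\{\E^w_jh\})+\|\{\E^w_jh-\E^w_{j+1}h\}\|_{p,2}\lesssim\|h\|_p .
\end{equation}
The other half of Burkholder's inequality is
\begin{equation}\label{burk}
\|h\|_p\lesssim\|\{\E_jh-\E_{j+1}h\}\|_{p,2},\qquad h\in L^p(\R^n).
\end{equation}
The Fefferman--Stein inequality \cite{FS} for the Hardy--Littlewood maximal operator $M$ is
\begin{equation}\label{FS}
\|\{Mu_j\}\|_{L^p(\ell^q)}\lesssim\|\{u_j\}\|_{L^p(\ell^q)},\qquad 1<p,q<\infty .
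\end{equation}
Applied on parallel lines, it also holds for $M_\theta u(x)=\sup_{s>0}\frac1s\int_0^s|u(x-\tau\theta)|\,d\tau$, uniformly in $\theta\in\Sph$. Finally, the definitions give at once
\begin{equation}\label{triv}
J(\mathcal F)\le\big\|\,\|\mathcal F\|_{V_2}\big\|_p,\qquad J(\{u_j\})\le2\|\{u_j\}\|_{p,2}.
\end{equation}

The first lemma is a triangle inequality for $J$. It is essentially due to Mirek, Stein and Zorin-Kranich \cite[Section 2]{MSZ}, who use real interpolation. We include a direct proof.

\begin{lemma}\label{triangle}
Let $\mathcal F$ and $\mathcal F^l$, $l\in\Z$, be families with the same countable index set. If $|F_t-F_s|\le\sum_l|F^l_t-F^l_s|$ a.e.\ for all $s,t$, then $J(\mathcal F)\lesssim\sum_lJ(\mathcal F^l)$.
\end{lemma}

\begin{proof}
Put $\alpha_l=J(\mathcal F^l)$. Families with $\alpha_l=0$ are a.e.\ constant in $t$ and can be discarded, and we may assume $\sum_l\alpha_l=1$. Let $r=\max(1,2/p)<2$. Suppose that $\mathcal F$ has $N$ jumps larger than $2\lambda$ at $x$, and let $d_{l,i}$ be the modulus of the increment of $\mathcal F^l$ across the $i$-th jump. For each $i$, the terms with $d_{l,i}>\lambda\alpha_l$ have sum greater than $\lambda$. Sort them into the ranges $(2^m\lambda\alpha_l,2^{m+1}\lambda\alpha_l]$ and take the $\ell^r$ norm in $i$. This gives
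\[
N_{2\lambda}(\mathcal F)^{1/r}\le\sum_l\sum_{m\ge0}2^{m+1}\alpha_l\,N_{2^m\lambda\alpha_l}(\mathcal F^l)^{1/r}.
\]
The last factor has $L^{pr/2}$ norm at most $(2^m\lambda)^{-2/r}$. Since $pr/2\ge1$ and $2/r>1$, Minkowski's inequality yields $\|\sqrt{N_{2\lambda}(\mathcal F)}\|_p^{2/r}\lesssim\lambda^{-2/r}$.
\end{proof}

The second lemma is a form of the usual comparison with the dyadic martingale \cite{JKRW,JSW}. Let $\rho(z)=(1+|z|)^{-2n-2}$, so that $\rho_k*|u|\lesssim Mu$. Let $\osc_jh(x)$ be the supremum of $|h(x')-h(x)|$ over $x'$ in the dyadic cube of side $2^j$ containing $x$.

\begin{lemma}\label{compare}
Let $P_k$ be integral operators with kernels $|P_k(x,y)|\lesssim\rho_k(x-y)$. Let $\{u_k\}\subset L^p$ have finitely many nonzero terms, and put
\begin{equation}\label{U}
U=\sum_kP_ku_k,\qquad U_j=\sum_{k\ge j}P_ku_k .
\end{equation}

{\rm(i)} If $P_k(x,y)$ is Lipschitz in $x$ and $|\nabla_xP_k(x,y)|\lesssim2^{-k}\rho_k(x-y)$, then
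\[
\|\{\osc_jU_j\}\|_{p,2}\lesssim\|\{u_k\}\|_{p,2}.
\]

{\rm(ii)} If $\int P_k(x,y)\,dx=0$ for all $y$, then
\[
\|\{\E_jU-\E_jU_j\}\|_{p,2}\lesssim\|\{u_k\}\|_{p,2}.
\]
\end{lemma}

\begin{proof}
(i) For $k\ge j$, the values of $\rho_k(\cdot-y)$ on a cube of side $2^j$ are comparable. Hence $\osc_jU_j\lesssim\sum_{k\ge j}2^{j-k}Mu_k$. Apply Young's inequality on $\Z$ and \eqref{FS}.

(ii) Fix $1<r<\min(p,2)$ and let $1/r'=1-1/r$. Let $k<j$, and let $I$ be the dyadic cube of side $2^j$ containing $x$. By cancellation,
\[
\int_IP_k(x',y)\,dx'=\int P_k(y+z,y)\big(\chi_I(y+z)-\chi_I(y)\big)\,dz,
\]
and therefore
\[
|\E_jP_ku_k(x)|\lesssim\int\rho_k(z)\Big(\frac1{|I|}\int_{I\triangle(I-z)}|u_k|\Big)dz .
\]
The set $I\triangle(I-z)$ has measure $\lesssim2^{-j}|z||I|$ and lies within distance $\sqrt n\,2^j+|z|$ of $x$. By H\"older's inequality, the expression in parentheses is at most a constant times
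\[
(2^{-j}|z|)^{1/r'}(1+2^{-j}|z|)^{n/r}\,(M|u_k|^r)^{1/r}(x)
\le2^{(k-j)/r'}(1+2^{-k}|z|)^{n+1}(M|u_k|^r)^{1/r}(x).
\]
Thus $|\E_jU-\E_jU_j|\lesssim\sum_{k<j}2^{(k-j)/r'}(M|u_k|^r)^{1/r}$. Apply Young's inequality and \eqref{FS} in $L^{p/r}(\ell^{2/r})$.
\end{proof}

\section{Proof of Theorem \ref{product}}

We may assume that $a$ is real and $|a|\le1$. Put $w=2+a$ and
\[
X_j=\E_jw\in[1,3],\qquad Y_j=\E_jg,\qquad Z_j=Y_j/X_j=\E_j^w(g/w).
\]
Then $\Pi_j=X_jY_j-2Y_j$, and expanding the right side shows that
\[
\Pi_i-\Pi_j=(X_i+X_j-2)(Y_i-Y_j)-X_iX_j(Z_i-Z_j).
\]
Hence $|\Pi_i-\Pi_j|\le4|Y_i-Y_j|+9|Z_i-Z_j|$ for all $i,j$. Inequality \eqref{mart} applies to $\{Y_j\}$ with weight $1$ and to $\{Z_j\}$ with weight $w$. Together with Lemma \ref{triangle}, this proves the theorem. \qed

\section{Proof of Theorem \ref{sums}}

Normalize $\|\{u_k\}\|_{p,2}=1$ and use the notation \eqref{U}. Write $A_j\equiv B_j$ when $\|\{A_j-B_j\}\|_{p,2}\lesssim1$. In that case $J(\{A_j\})\lesssim J(\{B_j\})+1$, by \eqref{triv} and Lemma \ref{triangle}. In both cases below $|P_ju_j|\lesssim Mu_j$, so $U_j-U_{j+1}\equiv0$.

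\medskip
\noindent{\bf Case 1: $P_ku=\phi_k*u$, where $\phi$ is a fixed Schwartz function with integral zero.}
This includes $P_k=Q_k$. Both parts of Lemma \ref{compare} apply and give
\[
U_j\equiv\E_jU_j\equiv\E_jU .
\]
Taking differences, $\E_jU-\E_{j+1}U\equiv0$, so $\|U\|_p\lesssim1$ by \eqref{burk}. Then $J(\{U_j\})\lesssim1$ by \eqref{mart}.

\medskip
\noindent{\bf Case 2: $P_k=R_k$.}
The vector field $\kappa=\nabla\Delta^{-1}\psi$ is Schwartz, has integral zero, and satisfies $\dv\kappa_k=2^{-k}\psi_k$. Put
\[
W=\sum_k\kappa_k*u_k,\qquad W_j=\sum_{k\ge j}\kappa_k*u_k .
\]
By Case 1, $\|W\|_p\lesssim1$ and $W_j\equiv\E_jW$. The kernel $R_k(x,y)=2^{-k}(b(x)-b(y))\psi_k(x-y)$ satisfies the hypothesis of Lemma \ref{compare}(i), as does $\kappa_k(x-y)$. So $\osc_jU_j\equiv0$ and $\osc_jW_j\equiv0$. Moreover, the kernel
\[
R_k(x,y)+\nabla b(x)\cdot\kappa_k(x-y)=\dv_x\big[(b(x)-b(y))\,\kappa_k(x-y)\big]
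\]
has integral zero in $x$, so Lemma \ref{compare}(ii) applies to it. For $h=U+\nabla b\cdot W\in L^p$ we therefore get
\[
\E_jh\equiv\E_j(U_j+\nabla b\cdot W_j)\equiv U_j+\E_j(\nabla b)\cdot W_j\equiv U_j+\E_j(\nabla b)\cdot\E_jW .
\]
The error in the middle step is at most $\osc_jU_j+\osc_jW_j$.

By Theorem \ref{product}, the sequence $\Pi_j=\E_j(\nabla b)\cdot\E_jW$ satisfies $\Pi_j-\Pi_{j+1}\equiv0$ and $J(\{\Pi_j\})\lesssim1$. Taking differences above gives $\E_jh-\E_{j+1}h\equiv0$. Hence $\|h\|_p\lesssim1$ by \eqref{burk}, and so $\|U\|_p\lesssim1$. Since $U_j\equiv\E_jh-\Pi_j$, inequality \eqref{mart} now gives $J(\{U_j\})\lesssim1$.

\medskip
This proves \eqref{synth} for all $1<p<\infty$. The transposes of $Q_k$ and $R_k$ are $Q_k$ and $-R_k$, so \eqref{anal} follows by duality. \qed

\section{One more lemma for Theorem \ref{main}}

For $j\in\Z$ and $1\le t\le2$ let
\[
T_{j,t}g(x)=\int_{2^jt<|z|\le2^{j+1}}\frac{\Omega(z)}{|z|^{n+1}}\big(g(x-z)-g(x)\big)\,dz .
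\]
The subtracted term is a multiple of the identity and commutes with $b$. This is why no condition on $\int\Omega\,d\sigma$ is needed: in all cases
\begin{equation}\label{annulus}
[b,T_{j,t}]=\mathcal C_{2^jt}-\mathcal C_{2^{j+1}} .
\end{equation}
Given $l\in\Z$, we write throughout
\[
k=j-l,\qquad S_{j,t}=T_{j,t}Q_k .
\]

\begin{lemma}\label{scale}
Let $\Omega$ be as in Theorem \ref{main}. Let $\{A_{j,t}\}$ be either $\{2^kS_{j,t}\}$ or $\{[b,S_{j,t}]\}$, and put $G_jg(x)=\|\{A_{j,t}g(x)\}_{t\in[1,2]}\|_{V_2}$. Then
\[
\|\{G_jg_j\}\|_{p,2}\le c_l\|\{g_j\}\|_{p,2},\qquad\text{where}\quad\sum_{l\in\Z}c_l\lesssim\Lambda(\Omega).
\]
\end{lemma}

\begin{proof}
In polar coordinates we see that $A_{j,t}g(x)$ is $C^1$ in $t$ and that $|\partial_tA_{j,t}g|\le K_t*|g|$, where
\[
K_t(z)=2^{-j}(2^k+|z|)\,\Big|\int_{\Sph}\Omega(\theta)\big(\psi_k(z-2^jt\theta)-\psi_k(z)\big)\,d\sigma(\theta)\Big| .
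\]
In particular $G_jg\le\int_1^2K_t*|g|\,dt$.

\medskip
\noindent{\bf Case 1: $l\le0$.} Expand $\psi_k$ about $z$ by Taylor's formula. The linear term drops out by \eqref{moment}, and the remainder gives
\begin{equation}\label{taylor}
K_t\lesssim2^{k-j}2^{2(j-k)}\|\Omega\|_1\,\rho_k=2^l\|\Omega\|_1\,\rho_k .
\end{equation}
By \eqref{FS} we can take $c_l\lesssim2^l\|\Omega\|_1$.

\medskip
\noindent{\bf Case 2: $l>0$.} No cancellation of $\Omega$ is used in this case. For $|y|\le2^{j+1}$ we have $2^{-j}(2^k+|z|)\lesssim1+2^{-k}|z-y|$. Consequently
\begin{equation}\label{size}
K_t(z)\lesssim\int_{\Sph}|\Omega(\theta)|\big(\rho_k(z-2^jt\theta)+\rho_k(z)\big)\,d\sigma(\theta).
\end{equation}
Thus $G_jg\lesssim\int|\Omega(\theta)|(M_\theta Mg+Mg)\,d\sigma(\theta)$, and Minkowski's inequality and \eqref{FS} give
\begin{equation}\label{nogain}
\|\{G_jg_j\}\|_{q,2}\lesssim\|\Omega\|_1\|\{g_j\}\|_{q,2},\qquad1<q<\infty .
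\end{equation}

For bounded $\Omega$ we claim that
\begin{equation}\label{gain}
\|A_{j,t}g\|_2\lesssim2^{-l/4}\|\Omega\|_\infty\|g\|_2 .
\end{equation}
The operator $2^kT_{j,t}$ is convolution with a measure of total variation $\lesssim2^{-l}\|\Omega\|_1$, and $[b,S_{j,t}]=[b,T_{j,t}]Q_k+2^kT_{j,t}R_k$. So it suffices to estimate
\[
[b,T_{j,t}]Q_kg(x)=\int_{\Sph}\Omega(\theta)\int_{2^jt}^{2^{j+1}}\beta(s)\,\partial_s\big(sH_{s,\theta}(x)\big)\,ds\,d\sigma(\theta),
\]
where
\[
\beta(s)=\frac{b(x)-b(x-s\theta)}{s^2},\qquad H_{s,\theta}(x)=\frac1s\int_0^sQ_kg(x-\tau\theta)\,d\tau .
\]
Since $|\beta(s)|\le1/s$ and $|\beta'(s)|\le3/s^2$, an integration by parts in $s$ removes $b$:
\[
|[b,T_{j,t}]Q_kg|\le\|\Omega\|_\infty\int_{\Sph}\Big(|H_{2^jt,\theta}|+|H_{2^{j+1},\theta}|+3\int_{2^j}^{2^{j+1}}|H_{s,\theta}|\,\frac{ds}s\Big)d\sigma(\theta).
\]
The average defining $H_{s,\theta}$ has a multiplier of size $\lesssim\min(1,|s\theta\cdot\xi|^{-1})\le|s\theta\cdot\xi|^{-1/4}$. For $s\ge2^j$ and $|\xi|\ge2^{-k-1}$,
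\[
\int_{\Sph}|s\theta\cdot\xi|^{-1/2}\,d\sigma(\theta)\lesssim(s|\xi|)^{-1/2}\lesssim2^{-l/2}.
\]
By Cauchy--Schwarz and Plancherel, $\int\|H_{s,\theta}\|_2\,d\sigma(\theta)\lesssim2^{-l/4}\|g\|_2$. This proves \eqref{gain}.

Next we use a variant of a standard bound for short variations \cite{JSW}:
\[
\|F\|_{V_2}^2\le4\int_1^2|F||F'|\,dt,\qquad F\in C^1[1,2].
\]
For real $F$ it follows from $(u-v)^2\le2\big|u|u|-v|v|\big|$ and $(F|F|)'=2|F|F'$. For complex $F$, add the bounds for the real and imaginary parts. By \eqref{size}, $\|\partial_tA_{j,t}g\|_2\lesssim\|\Omega\|_1\|g\|_2$. With \eqref{gain} and Cauchy--Schwarz we obtain
\[
\|G_jg\|_2^2\lesssim2^{-l/4}\|\Omega\|_\infty^2\|g\|_2^2 .
\]
Sum over $j$ and interpolate with \eqref{nogain}, applying the Marcinkiewicz theorem to the sublinear map $\{g_j\}\mapsto(\sum_j|G_jg_j|^2)^{1/2}$. For some $\delta=\delta(p)>0$ this gives
\begin{equation}\label{pgain}
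\|\{G_jg_j\}\|_{p,2}\lesssim2^{-2\delta l}\|\Omega\|_\infty\|\{g_j\}\|_{p,2}.
\end{equation}

For general $\Omega$, apply \eqref{pgain} to $\Omega\chi_{\{|\Omega|\le2^{\delta l}\}}$ and \eqref{nogain} to the rest. We find
\[
c_l\lesssim2^{-\delta l}+\int_{\{|\Omega|>2^{\delta l}\}}|\Omega|\,d\sigma ,
\]
and the sum of these bounds over $l>0$ is $\lesssim\Lambda(\Omega)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent{\bf Decomposition.}
By H\"older's inequality in the radial variable, the integral defining $\mathcal C_\varepsilon f(x)$ is absolutely bounded by $C_\varepsilon\int|\Omega(\theta)|(\int_\R|f(x-s\theta)|^pds)^{1/p}d\sigma(\theta)$, which is locally integrable in $x$. So $\mathcal C_\varepsilon f(x)$ is continuous in $\varepsilon$ for a.e.\ $x$. By monotone convergence it suffices to treat rational $\varepsilon\in[2^{-L},2^L)$, with a bound independent of the integer $L$. Write $\varepsilon=2^jt$ with $j\in\Z$ and $1\le t<2$, and set
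\begin{equation}\label{Fl}
D^l_{j,t}=[b,T_{j,t}Q_{j-l}^3]f,\qquad F^l_\varepsilon=D^l_{j,t}+\sum_{j<i<L}D^l_{i,1}.
\end{equation}

We check that $\sum_lD^l_{j,t}=[b,T_{j,t}]f$ in $L^p$. We have $Q_m^3=\Phi_m-\Phi_{m+1}$, where $\Phi_m$ is convolution with $\varphi_m$, and $\varphi$ is the Schwartz function of integral one with $\widehat\varphi(\xi)=\sum_{i\ge0}\widehat\psi(2^i\xi)^3$ for $\xi\neq0$. So the series telescopes. The operator $[b,\Phi_m]$ has norm $\lesssim2^m$, whence
\[
[b,T_{j,t}\Phi_m]f=[b,T_{j,t}]\Phi_mf+T_{j,t}[b,\Phi_m]f\longrightarrow[b,T_{j,t}]f\qquad(m\to-\infty).
\]
At the other end, $T_{j,2}=0$ and the Taylor estimate \eqref{taylor}, with $\varphi$ in place of $\psi$, give $\|[b,T_{j,t}\Phi_m]f\|_p\lesssim2^{j-m}\|\Omega\|_1\|f\|_p\to0$ as $m\to+\infty$.

By \eqref{annulus} it follows that $\mathcal C_\varepsilon f-\mathcal C_{2^L}f=\sum_lF^l_\varepsilon$ in $L^p$. In view of Lemmas \ref{triangle} and \ref{scale}, it remains to show that
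\begin{equation}\label{goal}
J(\{F^l_\varepsilon\}_\varepsilon)\lesssim c_l\|f\|_p\qquad\text{for each } l\in\Z.
\end{equation}

\medskip
\noindent{\bf Proof of \eqref{goal}.}
Fix $l$ and recall that $k=j-l$. Convolutions commute, so $T_{j,t}Q_k^3=Q_kS_{j,t}Q_k$. The Leibniz rule gives
\[
D^l_{j,t}=R_ku_{j,t}+Q_kv_{j,t},
\]
where
\[
u_{j,t}=2^kS_{j,t}Q_kf,\qquad v_{j,t}=[b,S_{j,t}]Q_kf+2^kS_{j,t}R_kf .
\]
Let $\omega_j=\|\{u_{j,t}\}_{t\in[1,2]}\|_{V_2}+\|\{v_{j,t}\}_{t\in[1,2]}\|_{V_2}$. By Lemma \ref{scale} and \eqref{anal},
\[
\|\{\omega_j\}\|_{p,2}\lesssim c_l\|f\|_p .
\]

Since $u_{j,2}=v_{j,2}=0$, we have $|u_{j,1}|+|v_{j,1}|\le\omega_j$. The sum over $i$ in \eqref{Fl} equals $\sum_{j<i<L}(R_{i-l}u_{i,1}+Q_{i-l}v_{i,1})$. After a shift of the index, \eqref{synth} shows that its jump seminorm $J$ is $\lesssim c_l\|f\|_p$.

It remains to treat the term $D^l_{j,t}$ in \eqref{Fl}. The kernels of $Q_k$ and $R_k$ are $\lesssim\rho_k(x-y)$, and $D^l_{j,2}=0$. So Minkowski's inequality gives
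\[
\sup_{t\in[1,2]}|D^l_{j,t}|\le\|\{D^l_{j,t}\}_{t\in[1,2]}\|_{V_2}\lesssim M\omega_j .
\]
An increasing sequence of values of $\varepsilon$ enters and leaves each interval $[2^j,2^{j+1})$ at most once. Hence the $V_2$ norm of $\varepsilon\mapsto D^l_{j,t}$ is $\lesssim(\sum_j(M\omega_j)^2)^{1/2}$. By \eqref{triv} and \eqref{FS}, this term also has $J\lesssim c_l\|f\|_p$. This proves \eqref{goal}, and with it Theorem \ref{main}. \qed

\end{document}
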